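\documentclass[11pt,aps,a4paper,amsmath,amssymb,notitlepage,nofootinbib]{revtex4-1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\half}{\tfrac12}
\newcommand{\ab}{{\bar a}}

\begin{document}

\title{Discrete levels and a second continuum in the spectral flow\\ of an integrable staggered superspin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct solutions of the Bethe equations for the twisted $U_q[sl(2|1)]$ superspin chain with alternating representations $3$ and $\bar3$ at large system size, without using the string hypothesis. They have the scaling dimensions and quasi momenta which Frahm and Hobu{\ss} conjectured from numerical data, and they include discrete levels of arbitrary spin. The scaling dimension attributed to a discrete level in the Ramond sector turns out to be the lower edge of a further continuum. We derive the quantization condition for this continuum and the value of the quasi momentum at which the discrete level merges with it.
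\end{abstract}

\maketitle

The continuum limit of a spin chain with finitely many states per site can be a conformal field theory (CFT) with a non-compact target space. On the lattice, the scaled energy gaps then accumulate into continua, with spacings that close logarithmically in the system size. A twist in the boundary conditions can pull discrete levels out of these continua. The range of twists over which such a level exists is a sharp test for any proposed field theory.

Most of the evidence for this picture comes from a few integrable models:
\begin{itemize}
\item The staggered six-vertex model is related to the $SL(2,\mathbb R)/U(1)$ black hole CFT \cite{IkJS12}. Bazhanov, Kotousov, Koval and Lukyanov obtained its quantization condition and discrete levels by describing each edge of the root distribution with an ordinary differential equation (ODE), a correspondence which they tested numerically \cite{BKKL}.
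\item In the $a_2^{(2)}$ chain, discrete levels leave and re-enter the continuum as the twist is varied \cite{VeJS14}, in accordance with the bounds on the discrete series in the black hole CFT \cite{MaOo01,HaPT02}.
\item The $sl(2|1)$ chain with alternating representations $3$ and $\bar3$ \cite{Gade99} has continua which have been related to the $SU(2|1)$ Wess-Zumino-Novikov-Witten model \cite{EsFS05,SaSc07}. They persist under $q$-deformation \cite{FrMa11}. A staggered spin-$1$ chain with the same effective central charge has recently been studied numerically \cite{Sedr26}.
\end{itemize}

Frahm and Hobu{\ss} \cite{FrHo17} followed a low lying state of the deformed superspin chain numerically from the Neveu-Schwarz (NS) to the Ramond (R) sector. They conjectured a piecewise formula for its scaling dimension, interpreted its endpoint as a discrete level, and left open whether the quasi momentum of discrete levels has an upper bound. In this paper we prove that the Bethe equations have solutions realizing both pieces of their formula. We find, however, that only the first piece describes a discrete level. The construction is given in the main text and the estimates in the appendices.

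We consider the chain of $2L$ sites with anisotropy $0<\gamma<\pi/2$, in the sector of zero charge and spin $j_3=m\geq0$. Its states are parametrized by $N=L-m$ roots on each of two levels $a=1,2$. With $\ab=3-a$, the Bethe equations are \cite{FrMa11,FrHo17}
\begin{equation}\label{bae}
\left[\frac{\sinh(\lambda^{(a)}_j+i\gamma)}{\sinh(\lambda^{(a)}_j-i\gamma)}\right]^L
=-e^{i\varphi_a}\prod_{l=1}^N
\frac{\sinh(\lambda^{(a)}_j-\lambda^{(\ab)}_l+i\gamma)}{\sinh(\lambda^{(a)}_j-\lambda^{(\ab)}_l-i\gamma)}\,.
\end{equation}
Here $\varphi_1=\varphi_2=\varphi$, with $\varphi=0$ in the NS sector and $\varphi=\pi$ in the R sector. We keep the two twists separate because roots at infinity shift them differently. Let $k=\pi/(\pi-2\gamma)$, $\beta=1/k$ and $f^\pm(\lambda)=f(\lambda\pm i\gamma)$. We define
\begin{equation}\label{TQ}
R_a=\frac{\prod_j\sinh(\lambda-\lambda_j^{(a)})}{\sinh^L\lambda}\,,\qquad
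T_aR_a=e^{i\varphi_a/2}R_\ab^++e^{-i\varphi_a/2}R_\ab^-\,,\qquad
Y_a=e^{i\varphi_a}\frac{R_\ab^+}{R_\ab^-}\,.
\end{equation}
The normalization of $R_a$ is irrelevant. Eqs.~(\ref{bae}) state that $T_a$ has no poles at the zeros of $R_a$, and by a \emph{level} we mean a solution in this form. The scaling dimension $X=\gamma LE/2\pi^2$ and the quasi momentum $K$ of Ref.~\cite{FrHo17} are
\begin{equation}\label{XK}
X=-\frac{i\gamma L}{2\pi^2}\,(\ln Y_1Y_2)'(0)\,,\qquad
K=\frac{k-1}{4\pi}\ln\left(e^{i(\varphi_2-\varphi_1)}\frac{Y_1(0)}{Y_2(0)}\right),
\end{equation}
where $K$ is defined modulo $i(k-1)/2$.

The continua observed in Refs.~\cite{EsFS05,FrMa11,FrHo17} start at
\begin{equation}
X_{(m,w)}=-\frac14+\frac{m^2}{2k}+\frac k2\left(w+\frac\varphi\pi\right)^2,\qquad m+w\in2\mathbb Z\,.
\end{equation}
According to Ref.~\cite{FrHo17}, for odd $L$ a level splits off from $X_{(0,0)}$ at $\varphi_c=\pi/k$ and changes its dependence on the twist at $\varphi_{c,2}=\pi-\pi(k-1)/(k(2k-1))$. Our two results concern the twists on either side of $\varphi_{c,2}$. Throughout, $c$ denotes a positive constant which is independent of $L$ and may change from line to line.

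\emph{(I) Let $k\notin\{3,7,11,\dots\}$, let $m+w$ be even, and suppose that}
\begin{equation}\label{window}
\mu=\frac12\left(k\left|w+\frac\varphi\pi\right|-m-1\right)\quad\text{\emph{satisfies}}\quad
0<\mu<\mu_{\max}=\frac{(k-1)^2}{2k-1}\,.
\end{equation}
\emph{For all large $L$ with $L-m$ odd there is a level with}
\begin{equation}\label{discrete}
X=X_{(m,w)}-\frac{2k-1}{(k-1)^2}\,\mu^2+O(L^{-c})\,,\qquad K=i\mu+O(L^{-c})\,.
\end{equation}

For $(m,w)=(0,0)$ the window (\ref{window}) is $\varphi_c<|\varphi|<\varphi_{c,2}$, and (\ref{discrete}) is the first piece of the conjecture. The cases $(0,-2)$ and $(1,-1)$ give the other two formulas of Ref.~\cite{FrHo17}.

\emph{(II) Let $k>1$ be arbitrary, $m=0$ and $|\varphi-\pi|<\pi-\varphi_{c,2}$. Put $p=(\varphi-\pi)/2\pi$ and $\rho=(1-2\sigma)/(4k-2)$. Define $\Phi(\sigma)$ near the imaginary axis, with $\Phi(0)$ real, by}
\begin{equation}\label{Phi}
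e^{\Phi}=(k-1)^{1+2\rho}\,\rho\,\frac{\Gamma(1+\rho)}{\Gamma(1-\rho)}
\prod_\pm\frac{\Gamma\big((k-1)\rho\pm kp\big)}{\Gamma\big(1-(k-1)\rho\pm kp\big)}\,.
\end{equation}
\emph{For large $L$ and every integer $n=O(\ln L)$ with $n+L$ odd, let $\sigma_n=i\pi n/(2\ln L)+O(1/\ln L)$ be the root of}
\begin{equation}\label{quant}
2\sigma\ln\frac{2kL}{k-1}+\Phi(\sigma)=i\pi n\,.
\end{equation}
\emph{Then there is a level with}
\begin{equation}\label{cont}
\begin{aligned}
X&=X_c-\frac{\sigma_n^2}{2k-1}+O(L^{-c})\,,\qquad X_c=\frac k2\left(1-\frac\varphi\pi\right)^2+\frac1{4(2k-1)}\,,\\
K&=i\mu_{\max}+i\,\frac{k-1}{2k-1}\,\sigma_n+O(L^{-c})\,.
\end{aligned}
\end{equation}
\emph{At $\varphi=\pi$ it has one root $\lambda^{(1)}=+\infty$ and one root $\lambda^{(2)}=-\infty$.}

All arguments of $\Gamma$ in (\ref{Phi}) have positive real part for imaginary $\sigma$, so the root $\sigma_n$ is obtained by iteration. The value $n=0$ is allowed for odd $L$, and $\sigma_0\simeq-\Phi(0)/(2\ln L)$ is real. This level has the limits $X_c$ and $i\mu_{\max}$ of the second piece of the conjecture. It also has the parity of $L$ and the infinite roots reported in Ref.~\cite{FrHo17}, and (\ref{quant}) determines its logarithmic corrections. Choosing $n\propto\ln L$ instead, we obtain every $X>X_c$ as a limit of levels. Hence $X_c$, and in particular the value $1/(4(2k-1))$ in the R sector, is the lower edge of a continuum.

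To construct these levels we describe each edge of the root distribution by the equation
\begin{equation}\label{ode}
\psi''=\left[W^2+Ae^x+2\beta\mu\,\xi+p^2\right]\psi\,,\qquad W=e^x-\xi\,,\qquad \xi=ze^{\beta x}\,,
\end{equation}
with spectral parameter $z$. Its parameters are $(p,A,\nu)$, and we set
\begin{equation}
\mu=(k-1)\nu-\half kA\,,\qquad \sigma=(2k-1)\nu-kA\,.
\end{equation}
Eq.~(\ref{ode}) combines two ideas from the ODE/IM correspondence \cite{DoTa99,BLZ01}. A squared potential produces $2$-strings \cite{Luky07,DDMST07,KoLu21}, and terms which change sign under a rotation of the variable produce $gl(2|1)$ Bethe equations \cite{Suzu01,DDT01}. Matching two edges to obtain a quantization condition is the idea of Ref.~\cite{BKKL}. The passage from the ODE to the lattice will be proved here and not assumed.

We call the parameters \emph{admissible} if $p$ is real, $p>-\beta/4$, $p\neq0$, and none of $\half+p\pm\half A$, $\half+kp\pm\mu$, $\half\pm\nu$ is a pole of $\Gamma$. Let $\psi$ be $e^{px}$ times a power series in $\xi$ and $e^x$ starting with $1$. Let $\chi$ be the solution with $\chi\simeq\exp(-e^x+k\xi-\half(1+A)x)$ as $x\to+\infty$. Their Wronskian $D(z)=\langle\chi,\psi\rangle=\chi\psi'-\chi'\psi$ is entire in $z$. An index $a=1,2$ indicates the parameters $(A_a,\nu_a,\mu_a)=\pm(A,\nu,\mu)$. In Appendix~\ref{app:asy} we show that $D_a(0)\ne0$ and that, with $\omega=e^{2i\gamma}$,
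\begin{equation}\label{TD}
T_a(z)D_a(z)=e^{i\vartheta_a}D_\ab(z/\omega)+e^{-i\vartheta_a}D_\ab(\omega z)\,,\qquad \vartheta_a=\pi(p+\half A_a)\,,
\end{equation}
where $T_a$ is entire. For $z\propto e^{-2\lambda}$ this has the form (\ref{TQ}). Put $\kappa=z^{k/(k-1)}$ and fix a small $\eta>0$. For large $z$,
\begin{equation}\label{asy}
D_a\simeq D_a^{\rm out}+D_a^{\rm in}\,e^{2(k-1)\kappa}\,,\qquad T_a\simeq J_\ab\,e^{-2(k-1)\kappa}\,,
\end{equation}
with relative error $O(|z|^{-c})$ in each term. The first term of $D_a$ is present for $|\arg z|\geq\gamma-\eta$. The second term, and the formula for $T_a$, apply for $|\arg z|\le\gamma+\eta$. The amplitudes are
\begin{equation}\label{amps}
\begin{gathered}
D^{\rm out}=C(\mu)\,(-z)^{-kp-\mu-\nu}\,,\qquad D^{\rm in}=C(-\mu)\,z^{-kp+\mu+\nu}J\,,\\
C(\mu)=\sqrt{\frac2k}\,\frac{(2k)^{-kp-\mu}\,\Gamma(1+2kp)}{\Gamma(\half+kp-\mu)}\,,\qquad
J=\frac{\sqrt{2\pi}}{\Gamma(\half+\nu)}\left(\frac{2k}{k-1}\right)^{\nu}\kappa^{\nu-A}\,.
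\end{gathered}
\end{equation}

Now let $\Lambda=(L/(k-1))^{1-\beta}$. At the right edge we approximate $R_a$ by $e^{-m\lambda}D_a(z)$ with $z=\Lambda e^{-2\lambda}$. At the left edge we use a constant times $e^{m\lambda}D_a(\bar z)$, with $\bar z=\Lambda e^{2\lambda}$ and parameters $(\bar p,\bar A,\bar\nu)$. By (\ref{TD}) both have the right twists if
\begin{equation}\label{twists}
\pi(p+\half A_a)\equiv\half\varphi_a-m\gamma\,,\qquad
\pi(\bar p+\half\bar A_a)\equiv-\half\varphi_a-m\gamma\pmod\pi\,.
\end{equation}
Between the edges we use (\ref{asy}) with $e^{-2(k-1)\kappa}=\exp(-2Le^{-\pi\lambda/\gamma})$ replaced by $\Theta=\tanh^L(\pi\lambda/2\gamma)$:
\begin{equation}\label{model}
R_a^{\rm b}=e^{-m\lambda}\left[h_a^{\rm out}D_a^{\rm out}+h_a^{\rm in}D_a^{\rm in}/\Theta\right],\qquad T_a^{\rm b}=\pm J_\ab\,\Theta\,.
\end{equation}
The first term belongs to the \emph{outer} strip $\gamma/2<\im\lambda<\pi-\gamma/2$, and is continued with the factor $(-1)^m$ under $\lambda\to\lambda+i\pi$. The second belongs to the \emph{inner} strip $|\im\lambda|<\gamma/2$. Each term is kept slightly beyond its strip, as in (\ref{asy}), and the sign of $T^{\rm b}_a$ is that allowed by (\ref{twists}). Either all factors $h$ equal $1$, or
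\begin{equation}\label{h}
h_1^{\rm out}=h(\lambda)=1-e^{-2k(\lambda-\lambda_0)}\,,\qquad h_2^{\rm in}=h(\lambda+i\gamma)\,,\qquad \im\lambda_0=\pi/2\,,
\end{equation}
and the other two equal $1$. We have $\Theta^\pm=1/\Theta$, and $h$ has period $i(\pi-2\gamma)$. Therefore (\ref{model}) solves (\ref{TQ}) for $|\im\lambda|\le\gamma+\eta$, up to exponentially small terms, by the same identities that make (\ref{asy}) consistent with (\ref{TD}).

On the left, $\Theta\simeq(-1)^L\exp(-2Le^{\pi\lambda/\gamma})$, and (\ref{model}) has to agree with the asymptotics of the left edge function. Once the powers of $e^\lambda$ agree, we compare the inner terms at $\lambda=0$ and the outer terms at $\lambda=i\pi/2$. This involves the ratio
\begin{equation}\label{S}
S(p,A,\nu)=\frac{D^{\rm in}(\Lambda)}{D^{\rm out}(-\Lambda)}
=\frac{\sqrt{2\pi}\,(k-1)^{-\nu}}{\Gamma(\half+\nu)}\left(\frac{2kL}{k-1}\right)^{\sigma}\frac{\Gamma(\half+kp-\mu)}{\Gamma(\half+kp+\mu)}\,.
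\end{equation}
Since $S_1S_2=2\cos\pi\nu$, the condition for $a=2$ follows from the one for $a=1$ in both of the following cases.

(a) Without the factors (\ref{h}), the two edges match if
\begin{equation}\label{matcha}
k(p+\bar p)=m\,,\qquad(\bar A,\bar\nu)=(-A,-\nu)\,,\qquad S(p,A,\nu)=(-1)^{L-m}S(\bar p,-A,-\nu)\,.
\end{equation}

(b) Assume the hypotheses of (I), with $w+\varphi/\pi>0$. The other sign follows from the symmetry $\lambda\to-\lambda$, $\varphi\to-\varphi$, $1\leftrightarrow2$. Take $\nu=\mu/(k-1)$ and
\begin{equation}\label{parb}
kp=m+\half+\mu\,,\quad A=0\,;\qquad k\bar p=\half(k-1)-\mu\,,\quad\bar A=1\,,\quad\bar\nu=1-\nu\,.
\end{equation}
Then (\ref{twists}) holds. The powers of $e^\lambda$ agree if we include (\ref{h}), because $h\simeq-e^{-2k(\lambda-\lambda_0)}$ on the left. The amplitudes agree if
\begin{equation}\label{matchb}
e^{2k\re\lambda_0}=(-1)^{L-m+1}\,\frac{S(p,0,\nu)}{S(\bar p,1,1-\nu)}\,.
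\end{equation}
All arguments of $\Gamma$ are positive here, since $0<\nu<\half$, and so are $p$ and $\bar p$. Thus both edges are admissible, and (\ref{matchb}) can be solved for odd $L-m$, with
\begin{equation}\label{position}
\re\lambda_0=\frac\gamma\pi\left(\frac{2\mu}{\mu_{\max}}-1\right)\ln L+O(1)\,.
\end{equation}

Let $d$ be the smallest even integer with $d+1>(k-1)/2$. The zeros of the factors (\ref{h}) in their strips form one string $\lambda_0+ij\gamma$, $|j|\le d$, with even $j$ on the first level and odd $j$ on the second. For $k<3$ it is a single root. The values of $k$ excluded in (I) are those for which the string meets the lines $\im\lambda=\pm\gamma/2$. The edges are located at $\re\lambda\simeq\pm(\gamma/\pi)\ln L$. By (\ref{position}), the string therefore crosses the whole root distribution as $\mu$ runs through the window (\ref{window}).

Appendices~\ref{app:nondeg} to \ref{app:energy} prove the following statement.

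\emph{(III) In cases (a) and (b), with parameters in a compact admissible set, there is for large $L$ a level with $Y_a(0)=e^{2\pi i\nu_a}+O(L^{-c})$ and}
\begin{equation}\label{Xe}
X=\half\left[X_e(p,A,\nu)+X_e(\bar p,\bar A,\bar\nu)\right]+O(L^{-c})\,,\qquad
X_e=-\frac14+2kp^2+\frac{kA^2-2\sigma^2}{2(2k-1)}\,.
\end{equation}

In case (b), one has $X_e(\bar p,1,1-\nu)=-\frac14+2\beta(\half+\mu)^2-(2k-1)\nu^2$, and (\ref{XK}) gives $K=i(k-1)\nu+O(L^{-c})$. This proves (I).

To obtain (II) for $\varphi\neq\pi$, use case (a) with $m=0$, $\bar p=-p$, $A=-1$ and $\nu=-\half-\rho$. Then $\half-\mu=(k-1)\rho$ and $k|p|<(k-1)/(4k-2)<\frac14$, so the parameters are admissible near the imaginary $\sigma$-axis. Eq.~(\ref{matcha}) becomes (\ref{quant}), and (\ref{Xe}) becomes (\ref{cont}).

At $\varphi=\pi$, the two infinite roots satisfy their equations (\ref{bae}) identically. They leave $L-1$ finite roots on each level, with twists $\varphi_{1,2}=\pi\pm2\gamma$. For these we use case (a) with $m=1$, $p=\bar p=\beta/2$, $A=1-\beta$ and $\nu=\half-\rho$, so that $\mu=-(k-1)\rho$. The result is again (\ref{quant}) and (\ref{cont}). Here the infinite roots do not contribute to $X$, and their contribution to $K$ cancels the factor $e^{i(\varphi_2-\varphi_1)}$ in (\ref{XK}).

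We can now return to the question of an upper bound on the quasi momentum. For $(m,w)=(0,0)$ and $\varphi>0$, the limit of (\ref{discrete}) can be written in two ways,
\begin{equation}
X=X_{(0,0)}-\frac{2k-1}{(k-1)^2}\,\mu^2=X_c-\frac{2k-1}{(k-1)^2}\,(\mu_{\max}-\mu)^2\,.
\end{equation}
The level leaves one continuum tangentially at $\im K=0$, and it meets the other tangentially at $\im K=\mu_{\max}$. The saturation of $\im K$ seen in Ref.~\cite{FrHo17} is thus the absorption of the level by a continuum. It takes place at $\mu_{\max}$, below the value $(k-1)/2$ considered there. As with the unitarity bound of the black hole CFT \cite{MaOo01,HaPT02}, the two continua differ by one unit of winding, here the parameter $A$. Since $\im K\to\mu_{\max}$ throughout the second continuum, an imaginary quasi momentum does not by itself identify a level as discrete.

In summary, we have constructed discrete levels of the staggered superspin chain for every spin $m\ge0$, and a continuum which contains the conjectured level of the R sector. Our results have the following limits. We have not followed individual solutions through the two thresholds. The identification with the state traced numerically in Ref.~\cite{FrHo17} therefore rests on the agreement of $X$, $K$, the parity of $L$ and the infinite roots. Statement (I) is not proved for $k=3,7,11,\dots$. We work with solutions of the Bethe equations and do not address their completeness or the norms of Bethe vectors, so further levels are not excluded.

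\appendix

\section{Asymptotics of the edge functions}\label{app:asy}

The substitution $x\to x\pm i\pi$, $z\to\omega^{\pm1}z$ reverses the signs of $e^x$ and $\xi$. It therefore exchanges the equations (\ref{ode}) for $a$ and $\ab$, and $\chi_\pm=\chi_\ab(x\pm i\pi,\omega^{\pm1}z)$ solve the equation for $a$. The behaviour at $x\to\pm\infty$ gives
\begin{equation}
\langle\chi,\chi_\pm\rangle=\mp2ie^{\pm i\pi A_a/2}\,,\qquad \langle\chi_\pm,\psi\rangle=e^{\mp i\pi p}D_\ab(\omega^{\pm1}z)\,.
\end{equation}
Hence $e^{-i\pi A_a/2}\chi_++e^{i\pi A_a/2}\chi_-=T_a\chi$ with entire $T_a$, and (\ref{TD}) follows. If $D_a(z)=0$ then $\psi\propto\chi$, and so $D_\ab(\omega^{\pm1}z)\ne0$. At $z=0$, (\ref{ode}) is Whittaker's equation and $D(0)=2^{(1+A)/2-p}\Gamma(1+2p)/\Gamma(\half+p+\half A)\neq0$. Gronwall's inequality on an interval of length $O(\ln|z|)$ shows that $D_a$, and hence $T_a$, has finite order.

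We use the Liouville-Green approximation with its standard error bounds \cite{Olver}. Where $\pm\re W\geq c|W|\gg1$ along a horizontal line, it reads
\begin{equation}
\Psi=(\pm W)^{-1/2}\left[\pm(1-\xi e^{-x})\right]^{-\nu}\exp\left(-e^x+k\xi-\half Ax\right).
\end{equation}
For $|\xi|\le|z|^\epsilon$ with small $\epsilon$, the terms of (\ref{ode}) containing $e^x$ cause a relative error $O(|z|^{-c})$. Without them $\psi$ is a Whittaker function of $2k\xi$. At $|\xi|=|z|^\epsilon$ this gives
\begin{equation}\label{whit}
\psi\simeq\half C(\mp\mu)\,(\pm z)^{-kp}(\pm\xi)^{\pm\mu-1/2}e^{\pm k\xi}\,,\qquad\pm\re\xi>0\,.
\end{equation}

In the outer sector $|\arg(-z)|<\pi-\gamma$ there is a horizontal line, with $|\im x|<\pi/2$, on which $e^x$ and $-\xi$ both lie in the right half plane. On it $\chi\simeq\Psi$ down to $|\xi|=|z|^\epsilon$. The Wronskian with (\ref{whit}) is $D^{\rm out}$.

In the inner sector $|\arg z|<\gamma$, take $x=\ln\kappa+t$ with real $t$. Then $W$ vanishes only at $t=0$. Up to $|t|=|\kappa|^{\epsilon-1/2}$ we have $\chi\simeq\Psi$ for $t>0$ and $\psi\simeq\half C(-\mu)z^{-kp+\mu+\nu}\Psi$ for $t<0$. For smaller $|t|$, (\ref{ode}) reduces to Weber's equation in $\zeta=t\sqrt{2\kappa(1-\beta)}$. The two branches of $\Psi$ match
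\begin{equation}
e^{(k-1)\kappa}\kappa^{-(1+A)/2}(1-\beta)^{-\nu-1/2}\,[2\kappa(1-\beta)]^{\nu/2+1/4}\;U(\nu,\pm\zeta)\,.
\end{equation}
The Wronskian of the parabolic cylinder functions $U(\nu,\pm\zeta)$ is $\sqrt{2\pi}/\Gamma(\half+\nu)$. This yields $D^{\rm in}e^{2(k-1)\kappa}$.

It remains to treat the rays $\arg z=\pm\gamma$. The amplitudes (\ref{amps}) satisfy $J_1J_2=2\cos\pi\nu$ and
\begin{equation}\label{ident}
e^{\pm i\vartheta_a}D_\ab^{\rm out}(\omega^{\mp1}z)=e^{\pm i\pi\nu_a}D_a^{\rm in}(z)/J_a\,,\qquad
e^{\pm i\vartheta_a}D_\ab^{\rm in}(\omega^{\mp1}z)=J_\ab D_a^{\rm out}(z)\,,
\end{equation}
the second near $\arg z=\pm\gamma$. Inserted into (\ref{TD}), they give the formula (\ref{asy}) for $T_a$ on both sides of each ray. The Phragm\'en-Lindel\"of theorem extends it across the ray.

Next, as for the spin-$1$ chain \cite{Suzu99}, we introduce
\begin{equation}\label{y}
\begin{aligned}
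1+y_a(\lambda)&=e^{i(\varphi_a-\varphi_\ab)/2}\,T_a(\lambda+\tfrac{i\gamma}2)\,T_\ab(\lambda-\tfrac{i\gamma}2)\\
&=\left[1+Y_a(\lambda+\tfrac{i\gamma}2)\right]\left[1+1/Y_\ab(\lambda-\tfrac{i\gamma}2)\right].
\end{aligned}
\end{equation}
Eq.~(\ref{TQ}) implies
\begin{equation}\label{ray}
y_a(\lambda-\tfrac{i\gamma}2)\,R_a=e^{i\varphi_a-i\varphi_\ab/2}\,T_\ab^-R_\ab^++e^{-i\varphi_\ab}R_a^{--}\,,
\end{equation}
and a mirror relation with the shifts reversed. These identities also hold for $D_a$, with $\varphi_a=2\vartheta_a$. Near a ray, the right-hand side involves only functions whose asymptotics we already know, and $y_a\to e^{2\pi i\nu_a}\neq0$. This completes (\ref{asy}). All estimates are locally uniform in the parameters.

\section{Non-degeneracy of the edge functions}\label{app:nondeg}

A \emph{linearized solution} of (\ref{TD}) is a variation for which $\delta D_a$ and $\delta T_a$ are holomorphic for $z\ne0$. We call it \emph{bounded} if, at large $z$, $|\delta D_a|$ is at most a constant times the sum of the moduli of the terms in (\ref{asy}).

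\emph{Lemma. Let the parameters be admissible. Suppose that a bounded linearized solution with fixed twists is entire, and that $u_a=\delta D_a/D_a$ have limits as $z\to\infty$ in the outer sector. Then $u_1$ and $u_2$ are constant.}

For the proof, let $v_a=\delta_vD_a/D_a$ be a second bounded linearized solution, which tends to zero in the outer sector. It may have a pole at $z=0$, and it may include a variation of $\vartheta_a$ proportional to $z^{-j}$, $j\ge1$. With $Y_a=e^{2i\vartheta_a}D_\ab(z/\omega)/D_\ab(\omega z)$, consider
\begin{equation}
P=\oint_{|z|=r}\sum_au_a\,\delta_v\ln Y_a\,\frac{dz}z\,.
\end{equation}
A zero $z_0$ of $D_a$ produces poles at $z_0$ and $\omega^{\pm1}z_0$. Their total residue is that of $(u_a\delta_v\ln Y_a-v_a\delta_u\ln Y_a)/z$ at $z_0$. There $1+Y_a$ is $T_aD_a$ times a non-zero holomorphic function, so
\begin{equation}
Y_a\,\delta\ln Y_a=(1+Y_a)\left(\delta D_a/D_a+\delta T_a/T_a+\text{holomorphic}\right).
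\end{equation}
The terms $u_av_a$ cancel and the remaining ones are holomorphic. Hence $P$ does not depend on $r$.

Adding constants to $u_a$ does not change $P$, so we may subtract the limits at infinity. On large circles passing between the zeros, the integrand is bounded. On the outer arc its first factor tends to zero, and on the inner arc its second factor does. Thus $P=0$.

Now suppose that $u_a-u_a(0)=\hat u_az^j+\dots$ with $j\ge1$. If $\delta_v\ln Y_a=b_az^{-j}+\dots$, then $P=0$ gives $\hat u_1b_1+\hat u_2b_2=0$. The lemma follows once we find, for each $j$, two solutions $v$ with independent vectors $(b_1,b_2)$.

If $j\beta$ is an integer, then $\omega^j=\pm1$. We take $v_a=(\pm1)^az^{-j}\partial\ln D_a$ with $\partial=\partial_p$ or $\partial_A$. Then $b_a=2i(\pm1)^a\partial\vartheta_a$, and the two vectors are independent.

Otherwise, let $l=\lfloor j\beta\rfloor+1\le j$, $s=l-j\beta\in(0,1)$ and $\varepsilon=(-1)^{l-j}$. We vary the potential in (\ref{ode}) for $a=1$ by $z^{-j}e^{sx}$ or by $2Wz^{-j}e^{sx}$. For $a=2$ we multiply these expressions by $\varepsilon$ and $-\varepsilon$, respectively. This preserves the symmetry used to derive (\ref{TD}), so we obtain linearized solutions. With $G_a=\chi\psi/D_a$ they are, up to these signs,
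\begin{equation}\label{vs}
v_a=z^{-j}\int e^{sx}G_a\,dx\qquad\text{and}\qquad v_a=z^{-j}\int e^{sx}(2WG_a-1)\,dx\,.
\end{equation}
In the second case $\chi$ is normalized by $\delta\chi/\chi\simeq-z^{-j}e^{sx}/s$. A divergence at $-\infty$, which can occur for $p<0$, is removed by integrating the series for $G_a$ term by term.

On the lines used in Appendix~\ref{app:asy}, $2WG_a=\pm1+O(1/|W|)$ for $|\xi|\geq1$, away from the turning point. Near the turning point, $G_a=O(|\kappa|^{-1/2})$ and $WG_a=O(1)$. Therefore $v_a=O(|z|^{-j})$ in the outer sector, and $v_a=O(|z|^{-j}|\kappa|^s)=O(|\kappa|^{l-j})=O(1)$ in the inner one. The Phragm\'en-Lindel\"of argument for $\delta T_a$ and the linearization of (\ref{ray}) extend the bound across the rays.

Since $\omega^{2j}\ne1$, the vector $(b_1,b_2)$ is proportional to the leading coefficients of $(v_2,v_1)$ at $z=0$. Let $M_a(s)=\int e^{sx}G_a|_{z=0}\,dx$, continued analytically in $s$. The determinant of the two vectors is then a non-zero multiple of
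\begin{equation}\label{det}
\Delta(s)=M_1(s)M_2(s+1)+M_2(s)M_1(s+1)=-\frac{\pi\,4^{-s}\,\Gamma(s+2p)}{s\,\Gamma(1+2p-s)\sin\pi s}\,.
\end{equation}
To prove the last equality, use the equation $G'''=4VG'+2V'G$ with $V=e^{2x}+A_ae^x+p^2$. It gives
\begin{equation}
4(s+1)M_a(s+2)+(4s+2)A_aM_a(s+1)=s(s^2-4p^2)M_a(s)\,.
\end{equation}
Both sides of (\ref{det}) are therefore multiplied by $s(s^2-4p^2)/(4s+4)$ under $s\to s+1$, and their ratio is periodic. Let $p>0$. Then $G_a\to1/2p$ at $-\infty$ and $G_a\simeq e^{-x}/2$ at $+\infty$. In a strip $-\epsilon\le\re s\le1-\epsilon$, the only pole of either side is at $s=0$, with leading term $-1/(2ps^2)$, and the right-hand side has no zeros. The ratio is thus entire. Shifting the contour within $|\im x|<\pi/2$ shows that it is $O(e^{\epsilon|\im s|})$ for every $\epsilon>0$. Hence it equals $1$. Negative $p$ follow by analytic continuation.

For $0<s<1$ the determinant (\ref{det}) is finite and non-zero, except in two cases with $p<0$. If $s=-2p$, we multiply the first solution (\ref{vs}) by $s+2p$ and pass to the limit in $p$. If $s=1+2p$, we use the first solution with the two exponents $s$ and $s-1$. The new solution is well defined because $-\beta<4p<0$. It is $O(|z|^{-k(l-1)})$, and $l\ge2$ because $l=1$ would require $2p=-j\beta$. The determinant is then a multiple of $\Delta(2p)\neq0$. This proves the lemma.

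\section{Existence of the levels}\label{app:glue}

We follow the usual scheme of gluing constructions: an approximate solution is corrected by Newton's method, with a linear estimate proved by contradiction. Passing to subsequences, we may assume that the parameters converge as $L\to\infty$. Let $\ell(\lambda)=Le^{-\pi|\re\lambda|/\gamma}$, which is of order one at the edges. The \emph{bulk} is the region $\ell\ge\ell_0$, for a large constant $\ell_0$. There the ratio of the two amplitudes in (\ref{model}) is bounded by powers of $\ell$, away from the zeros of $h$. On the other hand, $\ln|1/\Theta|$ decreases at a rate of order $\ell$ as $|\im\lambda|$ grows from $0$ to $\gamma$.

\emph{Approximate solution.} We use the edge functions for $\ell<L^\epsilon$ and (\ref{model}) for $\ell>L^\epsilon$. Here $\epsilon\le\half$ is so small that in case (b) the string lies at $\ell>L^{2\epsilon}$, which is possible by (\ref{position}). Choose the two separating circles of the cylinder to pass between the zeros. On them the two approximations differ by a factor $1+O(L^{-c})$. Dropping a term of (\ref{model}) just beyond its strip changes it by a factor $1+O(e^{-c\ell})$.

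We interpolate the logarithms of these factors smoothly, over a width of order $1/\ell$ at the circles and of order $\eta$ at the strips. Call the result $\tilde R_a$, and set
\begin{equation}
R_a^0=\tilde R_a\exp\left[-\frac1\pi\int\coth(\lambda-\lambda')\,\bar\partial\ln\tilde R_a(\lambda')\,d^2\lambda'\right]=\tilde R_a\left(1+O(L^{-c})\right).
\end{equation}
This function is meromorphic. Its only pole modulo $i\pi$ is at $\lambda=0$, of order $L$, and it behaves as $e^{\mp m\lambda}$ at the two ends. It therefore has the form (\ref{TQ}) with exactly $N$ zeros.

In the bulk these zeros are simple. Apart from the string, they lie near $\im\lambda=\pm\gamma/2$ with spacing of order $1/\ell$. We surround each of them by a disc whose radius is a small multiple of $1/\ell$, and each member of the string by a disc of small fixed radius. All other zeros lie in the two end discs $\ell<\ell_0$.

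Let $\Omega_a$ be the sum of the moduli of the terms in (\ref{model}), with $|h|$ replaced by $1+|h-1|$. In the end discs, continue it as a multiple of $|e^{\mp m\lambda}|$. Outside the discs, $|R_a^0|$ and $\Omega_a$ are comparable. By (\ref{ident}), $\Omega_\ab^\pm=O(|T^{\rm b}_a|\Omega_a)$ in the bulk for $|\im\lambda|\le\gamma+\eta$. We consider $R_a=R_a^0+\delta R_a$ of the form (\ref{TQ}), with fixed leading coefficient at $+\infty$. These variations form a space of dimension $2N$, with norm $\|\delta R\|=\max_a\sup|\delta R_a|/\Omega_a$.

\emph{Equations.} We define a map $F$ from this space to $\mathbb C^{2N}$, with the maximum norm. For a bulk disc, the component of $F$ is the integral of $T_a/T_a^{\rm b}$ around its boundary, divided by its radius. For an end disc containing $n$ zeros, the components are the first $n$ moments of $T_a$ in $z$ or $\bar z$, divided by the size of $T_a$ on the boundary. For small $\|\delta R\|$, the number of zeros in each disc is unchanged, and these components vanish exactly when $T_a$ has no pole in the disc.

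The central member of the string is treated differently. All other members lie in $|\im\lambda|<\gamma$ modulo $\pi$. Let $R_{[j]}(\lambda)$ be $R_1(\lambda+ij\gamma)$ for even $j$ and $R_2(\lambda+ij\gamma)$ for odd $j$. The last component of $F$ is
\begin{equation}\label{fused}
\oint\sum_{j=-d-1}^dg_j\,d\lambda\,,\qquad g_j=\frac{e^{-ij\varphi}}{R_{[j]}R_{[j+1]}}\,,
\end{equation}
taken around $\lambda_0$ and divided by the size of $g_d$ on the contour.

If the other equations hold, (\ref{fused}) vanishes exactly when the central Bethe equation holds. To see this, note that each $R_{[j]}$ with $|j|\le d$ has one zero in the disc, while $R_{[\pm(d+1)]}$ have none. Neighbouring $R_{[j]}$ have no common zero, since the Bethe equations would propagate it outwards to $R_{[\pm(d+1)]}$. So the poles of each $g_j$ are simple. The residues of $g_{j-1}$ and $g_j$ at the zero of $R_{[j]}$ cancel if and only if the $j$-th Bethe equation holds.

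All $g_j$ except $g_d$ and $g_{-d-1}$ contain a function evaluated in the inner strip, and are exponentially small. The outer terms of (\ref{model}) are proportional to $h_a^{\rm out}e^{\varepsilon_a\lambda}$, with $\varepsilon_{1,2}=m+1+2\mu\pm2k\nu$. For these terms $g_{-d-1}/g_d$ is constant, with phase
\begin{equation}\label{phase}
(2d+1)\varphi-\pi\beta d\,\varepsilon_1+\pi\left(1-\beta(d+1)\right)\varepsilon_2=\pi\left(m+1-(2d+1)w\right).
\end{equation}
As $m+w$ is even, the ratio is $-1$. This is the step which fixes the value of $\mu$ in (\ref{window}).

We conclude that $F$ is holomorphic and uniformly bounded on a ball of fixed radius, and that $\|F(0)\|\le L^{-c_0}$ for some $c_0>0$. We claim that
\begin{equation}\label{inv}
\|F'(0)^{-1}\|\le L^{c_0/3}
\end{equation}
for large $L$. By Cauchy's estimates, $\delta R\mapsto\delta R-F'(0)^{-1}F(\delta R)$ is then a contraction on the ball of radius $2L^{-2c_0/3}$. Its fixed point is the required level. By (\ref{ident}) it has $Y_a(0)=e^{2\pi i\nu_a}+O(L^{-c})$.

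\emph{Linear estimate.} Since $F'(0)$ is a square matrix, a failure of (\ref{inv}) gives a sequence with $\|\delta R\|=1$ and $\|F'(0)\delta R\|\le L^{-c_0/3}$. Put $u_a=\delta R_a/R_a^0$. We write $\approx$ for equality up to $O(\ell^{-c})$ in the bulk, outside the discs.

We need the following fact. Let $f$ be bounded and holomorphic in the bulk part of a strip $|\im\lambda|\le b+\eta$, and let $g$ be a constant. Then
\begin{equation}\label{diff}
\begin{aligned}
f(\lambda+ib)+f(\lambda-ib)\approx g\quad&\Rightarrow\quad f\approx g/2\,,\\
f(\lambda+ib)-f(\lambda-ib)\approx g\quad&\Rightarrow\quad f\approx\text{const}+g\lambda/2ib\,,
\end{aligned}
\end{equation}
where the hypotheses hold near the real axis and the conclusions in a slightly smaller strip. This follows from Cauchy's formula for $f$, respectively $f'$, with the first, respectively second, power of $1/\sinh(\pi(\lambda-\lambda')/2b)$ as the kernel. Both kernels decay exponentially, and the integral of $\ell^{-c}$ from the centre outwards is $O(\ell^{-c})$.

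In the strip $|\im\lambda|\le\gamma+\eta$, the function $\delta T_a/T_a^{\rm b}$ is bounded outside the discs. It has at most a double pole in each disc. Its principal part is $O(L^{-c})$ on the boundary of that disc, because $F(0)$ and $F'(0)\delta R$ are small. The sum of all principal parts is $O(L^{-c}\ln L)$ outside the discs. Subtracting it, we obtain a bounded holomorphic function $\tau_a\approx\delta T_a/T_a^{\rm b}$. By (\ref{y}),
\begin{equation}\label{ydot}
\dot y_a:=(1+e^{-2\pi i\nu_a})\left[\tau_a(\lambda+\tfrac{i\gamma}2)+\tau_\ab(\lambda-\tfrac{i\gamma}2)\right]\approx\delta\ln y_a\,.
\end{equation}
In the second line of (\ref{y}), one factor is exponentially close to $1$ away from the real axis. Uniformly on the ball, and up to $O(e^{-c\ell})$,
\begin{equation}\label{yY}
y_a(\lambda-\tfrac{i\gamma}2)=Y_a(\lambda)\,,\qquad y_a(\lambda+\tfrac{i\gamma}2)=1/Y_\ab(\lambda)\,.
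\end{equation}
The first relation holds for $-\eta\le\im\lambda\le\gamma/2-\eta$, and the second in the mirror image of this strip.

Linearizing (\ref{yY}) gives $\dot y_a(\lambda+\frac{i\gamma}2)+\dot y_\ab(\lambda-\frac{i\gamma}2)\approx0$. We apply (\ref{diff}) to $\dot y_1\pm\dot y_2$ and find $\dot y_a\approx2\pi i\dot\nu_a$, with a constant $\dot\nu=\dot\nu_1=-\dot\nu_2$. Then (\ref{yY}) gives $u_a^+-u_a^-\approx-2\pi i\dot\nu_a$.

The function $u_a$ has period $i\pi$, so we can apply (\ref{diff}) in the strip $\gamma\le\im\lambda\le\pi-\gamma$. In case (b) we first remove the only pole in this strip, at $\lambda_0$, by subtracting a periodic term $r/h$ from $u_1$. In case (a) we put $r=0$. The rest of the outer strip is reached by finitely many uses of the same difference equation. Finally we apply (\ref{diff}) to $\tau_1\pm\tau_2$, using (\ref{ydot}), and we linearize (\ref{TQ}) in the inner strip. The result is
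\begin{equation}\label{modes}
\begin{aligned}
u_a&\approx\alpha_a+2k\dot\nu_a\lambda+\delta_{a1}\,r/h&&\text{(outer strip)}\,,\\
\tau_a&\approx\alpha_a'+(\pi/\gamma)\,\dot\nu_a\lambda\,,\\
u_a&\approx\frac{e^{i\pi\nu_a}u_\ab^++e^{-i\pi\nu_a}u_\ab^-}{2\cos\pi\nu}-\tau_a&&\text{(inner strip)}\,.
\end{aligned}
\end{equation}
The bulk has length of order $\ln L$ and $u_2$ is bounded on it. Hence $\dot\nu\ln L$ is bounded, as are the constants $\alpha_a$, $\alpha_a'$ and $r$.

At each edge, a subsequence of $\delta R_a$ converges, after normalization, to an entire bounded linearized solution of (\ref{TD}). By (\ref{modes}) its $u_a$ have limits in the outer sector. By the lemma they are constant, and at the right edge they vanish because of our normalization. In particular, the difference between the inner and outer values of $u_1$ tends to zero at both edges. By (\ref{modes}) this difference is a constant plus $-(2k-1)(\pi/\gamma)\dot\nu\re\lambda-r/h$, up to $o(1)+O(\ell^{-c})$. As $1/h$ changes from $0$ to $1$ across the bulk, we obtain
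\begin{equation}\label{balance}
2(2k-1)\,\dot\nu\ln L+r\to0\,.
\end{equation}

In case (a) this gives $\dot\nu\ln L\to0$. In case (b) we also use the linearization of (\ref{fused}). Up to $O(L^{-c})$, it is the integral of $-g_d\,(u_{[d]}+u_{[d+1]}-u_{[-d]}-u_{[-d-1]})$. By (\ref{modes}) the bracket equals $-2\pi i(k-1)\dot\nu+O(L^{-c})$, because the periodic term $r/h$ cancels. Since $g_d$ has a simple pole, $\dot\nu=O(L^{-c})$. Then (\ref{balance}) gives $r\to0$.

In both cases, the vanishing of the limit at the right edge now shows that all terms in (\ref{modes}) tend to zero, uniformly in the bulk. So $|\delta R_a|/\Omega_a\le o(1)+O(\ell^{-c})$ in the inner and outer strips. The linearization of (\ref{ray}) gives the same bound near $\im\lambda=\pm\gamma/2$, and the maximum principle gives it in the bulk discs. The limits at both edges therefore vanish, and $\|\delta R\|\to0$. This contradiction proves (\ref{inv}).

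\section{Scaling dimensions}\label{app:energy}

We first expand $Y_a=e^{i\pi A_a}\langle\chi_-,\psi\rangle/\langle\chi_+,\psi\rangle$ for an edge function, at large $\kappa$ with small $|\arg\kappa|$. Put $x=\ln\kappa+t$, $g=e^t-e^{\beta t}$ and $V_1=A_ae^t+2\beta\mu_ae^{\beta t}$. We have
\begin{equation}
\langle\chi_-,\psi\rangle\chi_+-\langle\chi_+,\psi\rangle\chi_-=\langle\chi_-,\chi_+\rangle\psi\,,\qquad\langle\chi_-,\chi_+\rangle\propto T_a\,.
\end{equation}
By (\ref{asy}), the ratio of Wronskians therefore equals $\chi_-/\chi_+$ at a fixed $t_*<0$, up to an exponentially small error.

The solutions $\chi_\pm$ decay at $t=+\infty\mp i\pi$. We join these points to $t_*$ by following the curves $e^{(1-\beta)\re t}=k\sin(\beta\im t)/\sin(\im t)$, then a small arc around $t=0$, and then the negative real axis. Along these paths $\re\int g\,dt$ is monotonic. The WKB expansion
\begin{equation}
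\frac{\chi_\pm'}{\chi_\pm}=\kappa g+\frac{V_1-g'}{2g}+\frac1\kappa\left(\frac{4p^2g^2-V_1^2+g'^2}{8g^3}+\text{total derivative}\right)+O(\kappa^{-2})
\end{equation}
thus holds on both of them \cite{Olver}. Together they encircle $t=0$. The residues of the second and third terms are $\nu_a-\half$ and $X_e/(4(k-1)\kappa)$, with $X_e$ as in (\ref{Xe}). The normalization of $\chi_\pm$ contributes a factor $e^{i\pi(1-A_a)}$. Hence
\begin{equation}\label{wkb}
\ln Y_a=2\pi i\nu_a+\frac{i\pi X_e}{2(k-1)\kappa}+O(\kappa^{-2})\,.
\end{equation}
By (\ref{yY}) and the Phragm\'en-Lindel\"of theorem, the corresponding expansion of $\ln y_1y_2$ holds throughout the strip $|\im\lambda|\le\gamma/2$ and slightly beyond. At the left edge the direction of $\lambda$ is reversed, which inverts $Y_a$.

For the exact level, $\ln y_1y_2$ is holomorphic in the bulk part of this strip. By (\ref{yY}) it changes sign under $\lambda\to\lambda+i\gamma$, up to $O(e^{-c\ell})$. The same is therefore true of
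\begin{equation}
f(\lambda)=(\ln y_1y_2)(\lambda-\tfrac{i\gamma}2)-\frac{i\pi}L\left(X_e\,e^{\pi\lambda/\gamma}-\bar X_e\,e^{-\pi\lambda/\gamma}\right),
\end{equation}
where $\bar X_e$ refers to the left edge. On the two segments $\ell=\ell_1=L^{c'}$, with $c'$ small, the exact level agrees with the edge functions up to $O(L^{-c})$. There (\ref{wkb}) gives $f=O(\ell_1^{-2}+L^{-c})$.

We apply Cauchy's formula with the kernel $1/\sinh(\pi(\lambda-\lambda')/\gamma)$ to the rectangle between these segments. The horizontal sides cancel up to exponentially small terms. On the vertical sides the kernel is $O(\ell_1/L)$ for $\lambda$ near $0$. Hence $f'(0)=O(L^{-1}(\ell_1^{-1}+\ell_1L^{-c}))$, which is $O(L^{-1-c'})$ for $c'\le c/2$. Using (\ref{yY}) once more, we find
\begin{equation}
(\ln Y_1Y_2)'(0)=\frac{i\pi^2}{\gamma L}\left(X_e+\bar X_e+O(L^{-c'})\right).
\end{equation}
Together with (\ref{XK}) this gives (\ref{Xe}), which completes the proof of (III).

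\begin{thebibliography}{99}
\bibitem{IkJS12} Y.~Ikhlef, J.~L.~Jacobsen and H.~Saleur, Phys. Rev. Lett. \textbf{108}, 081601 (2012).
\bibitem{BKKL} V.~V.~Bazhanov, G.~A.~Kotousov, S.~M.~Koval and S.~L.~Lukyanov, JHEP \textbf{08}, 087 (2019), arXiv:1903.05033; arXiv:2010.10613.
\bibitem{VeJS14} \'E.~Vernier, J.~L.~Jacobsen and H.~Saleur, J. Phys. A \textbf{47}, 285202 (2014).
\bibitem{MaOo01} J.~Maldacena and H.~Ooguri, J. Math. Phys. \textbf{42}, 2929 (2001).
\bibitem{HaPT02} A.~Hanany, N.~Prezas and J.~Troost, JHEP \textbf{04}, 014 (2002).
\bibitem{Gade99} R.~M.~Gade, J. Phys. A \textbf{32}, 7071 (1999).
\bibitem{EsFS05} F.~H.~L.~Essler, H.~Frahm and H.~Saleur, Nucl. Phys. B \textbf{712}, 513 (2005).
\bibitem{SaSc07} H.~Saleur and V.~Schomerus, Nucl. Phys. B \textbf{775}, 312 (2007).
\bibitem{FrMa11} H.~Frahm and M.~J.~Martins, Nucl. Phys. B \textbf{847}, 220 (2011).
\bibitem{Sedr26} A.~Sedrakyan, arXiv:2611.36439.
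\bibitem{FrHo17} H.~Frahm and K.~Hobu{\ss}, \emph{Spectral flow for an integrable staggered superspin chain}, arXiv:1703.08054.
\bibitem{DoTa99} P.~Dorey and R.~Tateo, J. Phys. A \textbf{32}, L419 (1999).
\bibitem{BLZ01} V.~V.~Bazhanov, S.~L.~Lukyanov and A.~B.~Zamolodchikov, J. Stat. Phys. \textbf{102}, 567 (2001).
\bibitem{Luky07} S.~L.~Lukyanov, Nucl. Phys. B \textbf{784}, 151 (2007).
\bibitem{DDMST07} P.~Dorey, C.~Dunning, D.~Masoero, J.~Suzuki and R.~Tateo, Nucl. Phys. B \textbf{772}, 249 (2007).
\bibitem{KoLu21} G.~A.~Kotousov and S.~L.~Lukyanov, arXiv:2106.01238.
\bibitem{Suzu01} J.~Suzuki, J. Stat. Phys. \textbf{102}, 1029 (2001).
\bibitem{DDT01} P.~Dorey, C.~Dunning and R.~Tateo, J. Phys. A \textbf{34}, 5679 (2001).
\bibitem{Olver} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions} (Academic Press, 1974), Chaps.~6 and 10.
\bibitem{Suzu99} J.~Suzuki, J. Phys. A \textbf{32}, 2341 (1999).
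\end{thebibliography}

\end{document}
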